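\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{\mathbf{P}}
\newcommand{\rr}{\mathbf{R}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\fam}{\mathcal{C}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\quad}
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\setcounter{section}{-1}
\title{A short proof of Nakamaye's bounds\\ for Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of Nakamaye's lower bounds for Seshadri
constants at very general points.

\begin{definition}
Let $A$ be a nef line bundle on a projective variety $X$. Its Seshadri
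constant at a smooth point $x$ is
\[
\epsilon(x,A)=\inf_{C}\frac{A\cdot C}{\mult_x(C)},
\]
where $C$ ranges over the integral curves in $X$ that contain $x$.
\end{definition}

Let $d=\dim X$, let $A$ be ample, and let $\eta\in X$ be very general. One
expects that $\epsilon(\eta,A)\ge 1$, and Ein and Lazarsfeld \cite{el} proved
this for $d=2$. Ein, K\"uchle, and Lazarsfeld \cite{ekl} obtained
$\epsilon(\eta,A)\ge 1/d$ for every $d$. Nakamaye \cite{N} then showed that
$\epsilon(\eta,A)>(3d+1)/3d^2$ for $d\ge4$, and that $\epsilon(\eta,A)\ge1/2$
on a smooth three--fold. Cascini and Nakamaye \cite{cn} made the last
inequality strict, and Balla\"y \cite{B} improved the general bound to
$(d+1)^{1/d-1}$.

Both \cite{N} and \cite{B} follow the base locus of
$|nA\otimes m_\eta^k|$ as $k$ grows, and control it with the lemma of
\cite{ekl} on differentiating families of sections. In addition, \cite{N} uses
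the main theorem of \cite{ekl}, while \cite{B} uses the semicontinuity of
Seshadri constants and the volume estimate of Ambro and Ito \cite{ai} in terms
of successive minima. We prove the following without any of these results.

\begin{theorem}\label{main}
Let $A$ be a nef and big line bundle on a projective variety $X$ of dimension
$d\ge1$, and let $\eta\in X$ be very general. Then
\[
\epsilon(\eta,A)\ \ge\ \frac{d}{d^2-d+1}.
\]
In particular $\displaystyle\epsilon(\eta,A)>\frac{3d+1}{3d^2}$ whenever
$d\ge2$.
\end{theorem}

The second assertion follows from the first because
$3d^3-(3d+1)(d^2-d+1)=2d^2-2d-1$ is positive for $d\ge2$. One more local lemma
gives the three--fold bound, without the surface theorem of \cite{el} and the
results on symbolic powers that \cite{N} requires. That argument works in all
higher dimensions as well.

\begin{theorem}\label{t}
In the situation of Theorem \ref{main}, if $d\ge3$ then
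\[
\epsilon(\eta,A)\ \ge\ \frac1{d-1}.
\]
\end{theorem}

This bound is discussed in \cite{N} but proved there only for $d=3$. For
$d\ge7$ Balla\"y's bound is better. For $d=4,5,6$ Theorem \ref{t} appears to be
new.

The idea is to study one prime divisor at a time, whatever its class. A single
curve through $\eta$ bounds the multiplicity at $\eta$ of every prime divisor,
and the bound improves by the factor $(d-1)/d$ for all of them but one. This
confines the leading exponents of the sections of $nA$ to an explicit simplex,
whose volume gives Theorem \ref{main}. The complete proof is in \S1, and \S2
is needed only for Theorem \ref{t}.

Several ingredients have earlier sources. Lemma \ref{drop} is a relative of
\cite[Proposition 2.3]{ekl} in which the curve moves and the divisor stays
fixed. It is the argument Nadel \cite{nadel} used for rational curves, adapted
to singular curves, and on a surface it contains the inequality
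$C^2\ge m(m-1)$ of \cite{el}. The chain of subvarieties in Lemma \ref{chain}
comes from \cite[\S3]{ekl}. The plan of improving on \cite{ekl} by a finer
count of jets is Nakamaye's, and his three--fold proof already splits off a
fixed surface and exploits the singularity of the curve. A single exceptional
prime divisor also occurs in \cite[\S2.3]{az}, for varieties of Picard number
one. Counting sections by leading exponents is the method of Okounkov; see
\cite{lm}.

\bigskip
\noindent{\bf Notation and Conventions}

\begin{itemize}
\item Varieties are irreducible and defined over $\cc$. A statement holds at a
very general point if it holds off countably many proper closed subsets.

\item For an effective divisor $D$ on a smooth variety $X$, the function
$x\mapsto\mult_x(D)$ is upper semicontinuous. Its value at a general point of
a subvariety $W$, which is its minimum on $W$, is written $\mult_W(D)$. Thus
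$\mult_X(D)=0$. The ideal of a point $x$ is $m_x$.

\item The multiplicity of an integral curve $C$ at $x$ equals the degree of
the scheme--theoretic fibre over $x$ of the normalization of $C$.

\item We use two standard facts about a nef and big line bundle $A$ in
dimension $d$ \cite[1.4.41, 2.2.7, 2.2.16]{L}. First,
$h^0(X,nA)=A^d\,n^d/d!+o(n^d)$, where $A^d$ is a positive integer. Second, a
positive multiple of $A$ is the sum of an ample divisor and an effective
divisor $E$. Hence $A|W$ is nef and big for every subvariety $W\not\subset E$
of positive dimension.

\item For $a\in\rr^d_{\ge0}$ we put $|a|=a_1+\cdots+a_d$.
\end{itemize}

\section{The General Case}

In outline, the bound $1/d$ of \cite{ekl} arises as follows. A curve $C$
through $\eta$ moves in a family whose marked points cover $X$. If the ratio
$\alpha=A\cdot C/\mult_\eta(C)$ is small, a chain of at most $d$ such curves
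leads from $\eta$ to a general point. The multiplicity of a divisor in $|nA|$
falls by at most $n\alpha$ along each link, so it is at most $dn\alpha$ at
$\eta$. Since multiplicity about $n$ can be imposed, $\alpha\ge1/d$. We will
apply this reasoning to each prime divisor separately.

We prove Theorem \ref{main} by induction on $d$. If $d=1$ then
$\epsilon(\eta,A)=\deg A\ge1$, so let $d\ge2$. Pulling $A$ back to a resolution
does not change the Seshadri constant at a general point, so we may assume
that $X$ is smooth.

By a family of pointed curves we mean a smooth projective morphism
$\pi:\fam\to T$ over a smooth variety, whose fibres $\fam_t$ are irreducible
curves, together with a section $\sigma$ and a morphism $F:\fam\to X$ that maps
each $\fam_t$ birationally onto its image $C_t$. We put $\phi=F\circ\sigma$.
Countably many families suffice to realize every integral curve with a marked
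point as some $(C_t,\phi(t))$. Indeed, the normalization of such a curve embeds
as a graph in $\pp^3\times X$, whose Hilbert scheme has countably many
components. By generic smoothness and noetherian induction, we may subdivide
the bases $T$ so that in each family $\mult_{\phi(t)}(C_t)$ is constant and
$\phi$ is either smooth or not dominant.

Choose $\eta$ outside $E$ and outside the closures of the images of the
non--dominant maps $\phi$. Let $C$ be any integral curve through $\eta$, and
put $m=\mult_\eta(C)$. Then $(C,\eta)$ belongs to a family with $\phi$ smooth,
which we fix from now on. For a divisor $D$ on $X$ set
\[
\delta(D)=\frac{D\cdot C}{m}=\frac{D\cdot C_t}{\mult_{\phi(t)}(C_t)}
\quad(t\in T),\qquad\qquad \alpha=\delta(A).
\]
We must bound $\alpha$ from below. Since
$\frac1d\le\frac{d}{d^2-d+1}<\frac1{d-1}$, we may assume for both theorems that
\begin{equation}\label{small}
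\alpha<\frac1{d-1}.
\end{equation}

\begin{lemma}\label{drop}
For every effective divisor $D$ on $X$ and every $t\in T$,
\[
0\ \le\ \mult_{\phi(t)}(D)-\mult_{C_t}(D)\ \le\ \delta(D).
\]
\end{lemma}

\pf{Lemma \ref{drop}}
Put $x=\phi(t)$, $k=\mult_x(D)$ and $j=\mult_{C_t}(D)$, so that $j\le k$.
Since $\phi$ is smooth, $F$ is smooth at $\sigma(t)$, and hence at a general
point of $\fam_t$. So if $s$ is the section defining $D$, then $F^*s$ vanishes
to order exactly $j$ along $\fam_t$. In local coordinates $u$ on $T$ centred at
$t$, its leading term along $\fam_t$ is $\sum_{|\beta|=j}s_\beta u^\beta$. The
coefficients $s_\beta$ are global sections of $F^*\oo_X(D)|\fam_t$, and we
choose one that is not zero.

Let $g$ be a local equation of $D$ at $x$. Near a point of $\fam_t$ over $x$,
complete $u$ to a system of coordinates on $\fam$. There $\beta!\,s_\beta$ is
the restriction of $\partial_u^\beta(g\circ F)$ to $u=0$. By the chain rule,
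this lies in the ideal generated by the pull--backs of the derivatives of $g$
of order at most $j$, and those derivatives belong to $m_x^{k-j}$. Thus
$s_\beta$ vanishes on $k-j$ times the fibre of $\fam_t\to C_t$ over $x$. That
fibre has degree $m$, so $D\cdot C_t\ge(k-j)m$.
\done

\begin{lemma}\label{chain}
Every prime divisor $D$ on $X$ satisfies $\mult_\eta(D)\le d\,\delta(D)$. With
at most one exception, it also satisfies $\mult_\eta(D)\le(d-1)\,\delta(D)$.
\end{lemma}

\pf{Lemma \ref{chain}}
We construct closed subvarieties $\{\eta\}=W_0\subset W_1\subset\cdots$.
Suppose that $W_i\ne X$ is given. The set $\phi(T)$ is open and contains
$\eta$, so some irreducible component $T'$ of $\phi^{-1}(W_i)$ dominates $W_i$.
Let $W_{i+1}$ be the closure of
\[
F(\pi^{-1}(T'))=\bigcup_{t\in T'}C_t.
\]
It contains $W_i$, and it is irreducible because $\pi^{-1}(T')$ is. By Lemma
\ref{drop}, every effective divisor $D$ satisfies
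\begin{equation}\label{step}
\mult_{W_i}(D)\le\delta(D)+\mult_{W_{i+1}}(D).
\end{equation}

If $W_{i+1}=W_i$, then $1\le\dim W_i\le d-1$, and a general point
$y=\phi(t)$ of $W_i$ lies on a curve $C_t\subset W_i$ with
$A\cdot C_t/\mult_y(C_t)=\alpha$. As $\eta\notin E$, the bundle $A|W_i$ is nef
and big. The induction hypothesis then gives $\alpha\ge1/\dim W_i$, contrary to
(\ref{small}).

So the dimension rises at each step, and $W_r=X$ for some $r\le d$. Summing
(\ref{step}) gives $\mult_\eta(D)\le r\,\delta(D)$. This proves the first
assertion, and also the second if $r<d$. If $r=d$, then $W_{d-1}$ is a prime
divisor, so $\mult_{W_{d-1}}(D)=0$ for every other prime divisor $D$. For such
$D$ we need only sum the first $d-1$ inequalities (\ref{step}).
\done

We write $Y$ for the exception in Lemma \ref{chain}, if there is one.

Let $z_1,\dots,z_d$ be local coordinates at $\eta$. Given an effective divisor
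$D$, take the homogeneous part of lowest degree of a local equation of $D$, and
let $z^a$ be its lexicographically greatest monomial. In particular, no monomial
in this part contains a higher power of $z_1$. We call $\nu(D)=a$ the leading
exponent of $D$. It does not depend on the local equation, and
\[
|\nu(D)|=\mult_\eta(D),\qquad \nu(D+D')=\nu(D)+\nu(D').
\]

\begin{lemma}\label{count}
Let $Q\subset\rr^d$ be a convex polytope such that $\nu(D)\in\delta(D)\,Q$ for
every prime divisor $D$. Then $d!\,\vol(Q)\,\alpha^d\ge1$.
\end{lemma}

\pf{Lemma \ref{count}}
Both $\nu$ and $\delta$ are additive, $\delta\ge0$ on effective divisors, and
$Q$ is convex. Hence $\nu(D)\in n\alpha Q$ for every $D\in|nA|$. A nonzero
section of $nA$ therefore has a nonzero Taylor coefficient with exponent in
$n\alpha Q$. So $h^0(X,nA)$ is at most the number of lattice points in
$n\alpha Q$, which is $\vol(Q)(n\alpha)^d+o(n^d)$. Letting $n\to\infty$ gives
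$d!\,\vol(Q)\,\alpha^d\ge A^d\ge1$.
\done

\pf{Theorem \ref{main}}
Let $Q$ be the simplex
\[
\Bigl\{a\in\rr^d_{\ge0}:\ \frac{a_1}{d}+\frac{a_2+\cdots+a_d}{d-1}\le1\Bigr\}.
\]
By Lemma \ref{chain}, $\nu(D)\in\delta(D)Q$ for every prime divisor $D\ne Y$.
If $Y$ exists, choose the coordinates so that the $z_1$--axis is not in its
tangent cone at $\eta$. Then $\nu(Y)=(\mult_\eta(Y),0,\dots,0)$, which lies in
$\delta(Y)Q$ by the first assertion of Lemma \ref{chain}. Lemma \ref{count} and
the inequality of arithmetic and geometric means now give
\[
1\ \le\ d(d-1)^{d-1}\alpha^d\ \le\
\Bigl(\frac{d+(d-1)^2}{d}\Bigr)^d\alpha^d.
\]
Thus $\alpha\ge d/(d^2-d+1)$. Since $C$ was an arbitrary integral curve through
$\eta$, the induction is complete.
\done

\section{Counting jets when the curve is singular}

We keep the notation of \S1, including the assumption (\ref{small}), and let
$d\ge3$. Since $\alpha>0$ and $A\cdot C=m\alpha$ is an integer, (\ref{small})
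forces $m\ge2$. So far we have not used this singularity of $C$. It gives one
more linear inequality on leading exponents.

\begin{lemma}\label{two}
There are local coordinates at $\eta$ in which the leading exponent $a=\nu(D)$
of every effective divisor $D$ satisfies
\[
\tfrac12a_1+a_2\le\delta(D).
\]
\end{lemma}

\pf{Lemma \ref{two}}
Identify an analytic neighbourhood of $\eta$ with a neighbourhood of $0$ in
$\cc^d$, and let $\ell$ be a general linear form. On $C\setminus\{0\}$ near $0$
the ratio $\|z\|/|\ell(z)|$ is bounded, and $\ell$ takes each small nonzero
value at $m\ge2$ distinct points. We can therefore find nonzero numbers
$t_i\to0$ and pairs of distinct points
\[
t_iv_i,\quad t_i(v_i+\lambda_iw_i)\ \in\ C
\]
with $\ell(v_i)=1$, $\ell(w_i)=0$, $\|w_i\|=1$, and with $v_i$ and
$\lambda_i\ne0$ bounded. After passing to a subsequence, $v_i\to v$ and
$w_i\to w$. The limits are linearly independent, since $\ell(v)=1$,
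$\ell(w)=0$ and $w\ne0$. Change coordinates linearly so that $w$ and $v$ are
the first and second basis vectors.

Let $g$ be a local equation of $D$, and put
\[
j=\mult_C(D),\qquad b=a_1+a_2,\qquad c=a_3+\cdots+a_d.
\]
We claim that $a_1\ge2(j-c)$, and may assume that $j>c$. The function
$h=\partial_3^{a_3}\cdots\partial_d^{a_d}g$ vanishes to order $b$ at $0$, and
to order at least $j-c$ at all nearby points of $C$. Let $H$ be its homogeneous
part of degree $b$. By the definition of $\nu$, the polynomial
$H(v+uw)=H(u,1,0,\dots,0)$ in $u$ is nonzero and has degree $a_1$. Uniformly on
compact subsets of $\cc$, it is the limit of the functions
\[
u\longmapsto t_i^{-b}\,h\bigl(t_i(v_i+uw_i)\bigr).
\]
Each of these has zeros of order at least $j-c$ at both $0$ and $\lambda_i$.
Hurwitz's theorem, applied on a large disc, proves the claim. Lemma \ref{drop}
now gives $\delta(D)\ge b+c-j\ge b-\frac12a_1=\frac12a_1+a_2$.
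\done

\pf{Theorem \ref{t}}
We derive a contradiction from (\ref{small}). Use the coordinates of Lemma
\ref{two}, and for $x\ge2$ let
\[
P(x)=\bigl\{a\in\rr^d_{\ge0}:\ \tfrac12a_1+a_2\le1,\ \ |a|\le x\bigr\}.
\]
For a fixed value $s\in[0,2]$ of $a_1+a_2$, the coordinate $a_2$ runs from $0$
to $\min(s,2-s)$. Hence $V(x)=d!\,\vol P(x)$ is given by
\[
V(x)=d!\int_0^2\min(s,2-s)\,\frac{(x-s)^{d-2}}{(d-2)!}\,ds
=x^d-2(x-1)^d+(x-2)^d.
\]

By Lemmas \ref{chain} and \ref{two}, $\nu(D)\in\delta(D)P(d-1)$ for every prime
divisor $D\ne Y$. If there is no exception $Y$, put $Q=P(d-1)$. Otherwise
$0<\mult_\eta(Y)\le d\,\delta(Y)$, the point $y=\nu(Y)/\delta(Y)$ lies in
$P(d)$, and we let $Q$ be the convex hull of $P(d-1)$ and $y$.

The point $y$ satisfies all the inequalities defining $P(d-1)$ except
$|a|\le d-1$. So $Q$ is the union of $P(d-1)$ and the pyramid with apex $y$ over
the face $|a|=d-1$. In the coordinates $(a_1,\dots,a_{d-1},|a|)$, which preserve
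volume, this pyramid has height at most $1$ and its base has volume
$V'(d-1)/d!$. In either case, therefore, $d!\,\vol(Q)$ is at most
\[
V(d-1)+\frac{V'(d-1)}{d}
=d(d-1)^{d-1}-2(d-1)(d-2)^{d-1}+(d-2)(d-3)^{d-1}.
\]
For $d=3$ this equals $8=(d-1)^d$. For $d\ge4$ it is at most
\[
d(d-1)^{d-1}-d(d-2)^{d-1}\ \le\ (d-1)^d,
\]
because $\bigl(1+\frac1{d-2}\bigr)^{d-1}\le4\le d$. Lemma \ref{count} now gives
$(d-1)\alpha\ge1$, which contradicts (\ref{small}).
\done

The count is not optimal. Lemma \ref{two} uses only two of the $m$ points in
which a nearby hyperplane meets $C$, and the intermediate members of the chain
in Lemma \ref{chain} contribute no inequalities to $Q$. Balla\"y's estimate
takes account of base loci of every dimension, which is why it is stronger for
large $d$.

\end{document}
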